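# Ordered sets and the second homotopy group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Add a 1–cell and a 2–cell to a complex with torsion-free fundamental group $G$. We prove that $G$ embeds in the new fundamental group, that this group is torsion-free, and that $\pi_2$ changes by extension of scalars, provided the attaching word is unimodular in the stabiliser of a point of some ordered set. The $t$–shape is unrestricted and $G$ need not be orderable. The theorem contains both the theory of exponent sum one over torsion-free groups and the theory of non-power relators over orderable groups. We deduce that every equation over a torsion-free group $G$ can be solved modulo the centraliser of $G$.

**AMS Classification** 57M20; 20F05, 20F60, 20F70

**Keywords** Diagram, second homotopy group, torsion-free group, Levin's conjecture, Freiheitssatz, ordered set

## Introduction

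Let $K$ be a connected CW complex with fundamental group $G$, and let $L=K\cup e^1\cup e^2$. The 2–cell is attached along a word $w\in G*\langle t\rangle$, where $t$ corresponds to $e^1$.

**Problem** Suppose that $G$ is torsion-free and that $w$ is neither a proper power nor conjugate into $G$. Does $G$ embed in $\pi_1(L)$, and is $\pi_2(L)\cong \mathbb Z\pi_1(L)\otimes_{\mathbb ZG}\pi_2(K)$?

The first half of the question comes from Levin's conjecture [15]. The known answers to both halves fall into two families.

The first restricts the *$t$–shape* of $w$, that is, the pattern of occurrences of $t^{\pm1}$. Klyachko [12] proved the embedding when the exponent sum of $t$ is $\pm1$. Fenn and Rourke [7] extended this to amenable shapes, and Forester and Rourke [8] computed $\pi_2$ for those shapes. Periodic shapes such as $t^n$ and $(t^{-1}t)^n$ are left out.

The second family allows any shape and restricts the group. Here the problem is solved for locally indicable groups by Brodskii and Howie [2, 10, 11], and for right-orderable groups by Chen and Lodha [4] and González, Mittal and Wood [9].

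We prove a theorem in which neither the shape nor the orderability of $G$ is prescribed.

**Definition** An element $w$ of a group $\Gamma$ is *unimodular* if some homomorphism $\Gamma\to\mathbb Z$ takes $w$ to $1$. It is *order-unimodular* if $\Gamma$ has an order-preserving action on a totally ordered set such that $w$ fixes a point and is unimodular in the stabiliser of that point.

When $\Gamma=G*\langle t\rangle$, the homomorphism is not required to kill $G$. The action is not required to be faithful.

**Main Theorem** *Suppose that $G$ is torsion-free and that $w\in G*\langle t\rangle$ is order-unimodular and not conjugate into $G$. Then $G$ embeds in $\pi_1(L)$, the group $\pi_1(L)$ is torsion-free, and*
$$\pi_2(L)\ \cong\ \mathbb Z\pi_1(L)\otimes_{\mathbb Z\pi_1(K)}\pi_2(K)$$
*as $\mathbb Z\pi_1(L)$–modules.*

The hypothesis can be checked in a quotient, with no knowledge of the kernel.

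**Criterion** *Each of the following implies that $w\in G*\langle t\rangle$ is order-unimodular.*

1. *For some homomorphism $\psi\colon G\to\mathbb Z$, the sum of $\psi$ over the coefficients of $w$ is coprime to the exponent sum of $t$.*
2. *For some countable right-orderable quotient $O$ of $G$, the image of $w$ in $O*\langle t\rangle$ is neither a proper power nor conjugate into $O$.*
3. *In some finitely generated torsion-free nilpotent quotient of $G*\langle t\rangle$, the image of $w$ is neither trivial nor a proper power.*

The two extreme cases of (2) are $O=1$, which is the exponent sum one case of [8, 12], and $O=G$, which is the setting of [4, 9]. There is also a consequence for every torsion-free group and every word.

**Corollary** *Let $G$ be torsion-free, let $\alpha$ be an automorphism of $G$, and let $w$ be any element of $G*\langle t\rangle$ outside $G$. Then there are a torsion-free group containing $G$ and an element $\tau$ of it such that conjugation by $w(\tau)$ induces $\alpha$ on $G$. In particular $w(\tau)$ can be made to centralise $G$.*

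The proof of the Main Theorem has two ingredients. The first is a counting argument, the Zigzag Lemma. It allows the infinite cyclic group $\langle t\rangle$ in Klyachko's theorem to be replaced by any torsion-free group mapping onto $\mathbb Z$. The lemma is a relative of Klyachko's car-crash lemma and of Chen's counting version of it [3], and we apply it by means of Klyachko's algebraic trick. The new point is that it also handles words to which the trick does not apply, and these are the words needed for the Corollary.

The second ingredient is the Reduction Theorem, which transfers the problem from $\Gamma$ to the stabiliser. Directing the arcs of a diagram by an order is due to Duncan and Howie [5], and was developed in [16, 4, 9]. In those arguments the order directs every arc of a reduced diagram. Here it may direct very few. We gather the discs into clusters along the undirected arcs, and use a Freiheitssatz in the stabiliser to show that each cluster behaves like a single disc.

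The closest earlier generalisations of [12] are Klyachko's own [13, 14]. He proves a Freiheitssatz for free factors of $G$ when $t$ has exponent sum one. He also replaces $\langle t\rangle$ by other groups, including free groups, under a unique product hypothesis on a quotient.

When the exponent sum of $t$ is non-zero, the embedding of $G$ has recently been proved for all groups [17], and this has led to a proof of Whitehead's conjecture [1]. Those results do not give the formula for $\pi_2(L)$ above, and they do not cover exponent sum zero. For short words of exponent sum zero see [6].

We do not solve the Problem in full, and Levin's conjecture remains open. Section 5 explains where the method stops.

Section 1 sets up diagrams and states a version of the theorem for free products. Sections 2 and 3 prove the two ingredients, and section 4 combines them. Section 5 proves the Criterion and the Corollary and gives examples. Section 6 contains some extensions.

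## 1 Diagrams

Let $\Gamma$ be a group, let $w\in\Gamma$, and put $Q=\Gamma/\langle\langle w\rangle\rangle$. Choose an aspherical complex $X$ with fundamental group $\Gamma$ and a loop $\gamma$ representing $w$.

A *$w$–diagram* is a map to $X$ from a 2–sphere with finitely many disjoint open discs removed. These are the *$w$–discs*, and the boundary of each is mapped once round $\gamma$, forwards or backwards according to the *sign* of the disc. We allow one further disc to be removed. Its boundary, the *rim*, may be mapped to any loop. A loop represents an element of $\langle\langle w\rangle\rangle$ if and only if it is the rim of a diagram.

A diagram without a rim is *spherical*. It extends to a map $S^2\to X\cup_\gamma e^2$, which lifts to the universal cover. The 2–cells above $e^2$ are indexed by $Q$. The signed sum of those hit by the $w$–discs is an element of $\mathbb ZQ$, defined up to translation, which we call the *value* of the diagram.

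Consider the following conditions. The second refers to a decomposition $\Gamma=A*B$.

**(S)** Every spherical $w$–diagram has value zero.

**(F)** Both $A$ and $B$ embed in $Q$.

**Free Product Theorem** *Let $A$ and $B$ be torsion-free. If $w\in A*B$ is order-unimodular and is not conjugate into a factor, then* (F) *and* (S) *hold.*

A *counterexample* means a spherical diagram of non-zero value, or a diagram whose rim represents a non-trivial element of $A$ or $B$.

Suppose that a simple closed curve in a diagram is null-homotopic in $X$. We may cut along it and cap off both pieces. Suppose that one piece is spherical and has value zero. Then the other has the same rim, or the same value, as the original. So in a counterexample with the fewest $w$–discs, such a piece contains no $w$–disc.

In particular a minimal counterexample has no *cancelling pair*. By this we mean two $w$–discs of opposite sign with corresponding points joined by an embedded path whose image is a null-homotopic loop.

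From now on $X$ is a graph of aspherical spaces with a single edge. The edge space $X_C$ is two-sided in $X$ and has fundamental group $C$. The loop $\gamma$ and the rim cross $X_C$ transversely at its basepoint. The crossing points are called *legs* and the paths between consecutive legs are *corners*.

Make a diagram transverse to $X_C$. The preimage of $X_C$ consists of closed curves, which we ignore, and *arcs* joining the legs in pairs. Each arc is labelled by an element of $C$. The arcs are the edges of a graph in $S^2$ whose vertices are the $w$–discs, together with the rim if it has legs.

**Lemma 1.1** *If the diagram has a $w$–disc, then its graph has a component $P$, containing a $w$–disc, with the following property. Apart from one exceptional vertex or one exceptional face, every vertex of $P$ is a $w$–disc and every face of $P$ has null-homotopic boundary.*

**Proof** If the graph is connected and the rim is a vertex, take the whole graph. Otherwise take an innermost component not containing the rim. All but at most one of its faces contain no other component and no rim, so they are discs on which the map is defined. Declare the remaining face exceptional, choosing any face if there is none. ∎

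The other faces of $P$ are called *ordinary*.

## 2 The Zigzag Lemma

Following [7], say that an element $x$ of a group is *free relative to* a subgroup $C$ if $x$ has infinite order and $\langle C,x\rangle$ is naturally $C*\langle x\rangle$.

**Lemma 2.1** (cf. [7, Lemma 4.3]) *If $C$ and $D$ are torsion-free, then every $x\in C*D$ outside $C$ is free relative to $C$.*

**Proof** Write $x=cyc'$, where $c,c'\in C$ and the normal form of $y$ begins and ends in $D$. Since the factors are torsion-free, the normal form of every non-zero power of $y$ also begins and ends in $D$. Hence $y$ is free relative to $C$, and therefore so is $x$. ∎

Call the two sides of $X_C$ the $-$ side and the $+$ side. Suppose that $\gamma$ has $n\ge2$ legs, with *indices* $1,\dots,n$ in order. Suppose also that it crosses from $-$ to $+$ at the odd legs and from $+$ to $-$ at the even legs.

For $1\le k<n$, the *$k$–corner* runs from leg $k$ to leg $k+1$. It lies on the $+$ side for odd $k$ and on the $-$ side for even $k$. It represents an element $x_k$ of the vertex group on that side. The *$0$–corner* runs from leg $n$ to leg $1$. If $n$ is even it too represents an element, $x_0$.

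**Zigzag Lemma** *Suppose that $x_1,\dots,x_{n-1}$ are each free relative to $C$, and that one of the following holds.*

(a) *$n$ is odd.*

(b) *$n$ is even, $X_C$ is a point, and some homomorphism $\Gamma\to\mathbb Z$ takes $x_0$ to $1$ and $x_1,\dots,x_{n-1}$ to $0$.*

*Consider a diagram with at least one $w$–disc. If it has a rim, assume that the rim has no legs or, in case* (a), *that it always crosses $X_C$ in the same direction. Then the diagram has a cancelling pair.*

**Proof** Suppose not, and take $P$ as in Lemma 1.1. Give every leg of the rim the index $1$, and regard its corners as $0$–corners. The *height* of an arc is the larger of the indices at its ends. The arc is a *tie* if these indices are equal.

Travel round a face. Call a corner of a $w$–disc *positive* if it is traversed in the direction of $\gamma$. Call a corner of the rim positive if it ends on the $-$ side. Thus every positive $0$–corner ends at a leg of index 1 on the $-$ side, and every negative $0$–corner begins at such a leg. We make three observations.

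(i) A tie between two $w$–discs joins discs of opposite sign. They do not cancel, so its label is non-trivial. In particular there are no ties in case (b).

(ii) No ordinary face consists entirely of $k$–corners for a single $k\ge1$. Such a face would give a cyclic relation $x_k^{\pm1}c_1x_k^{\pm1}c_2\cdots=1$ with $c_i\in C$. The exponent changes only across a tie, where $c_i\neq1$. This is impossible because $x_k$ is free relative to $C$.

(iii) An ordinary face with a $0$–corner has $0$–corners of both signs. In case (a) they alternate in sign, because they are the only corners which change sides. In case (b), apply the homomorphism to the boundary of the face.

For $k\geq 1$, a *$k$–run* is a maximal sequence of consecutive $k$–corners round a face. The run *owns* those arcs of height $k$ which are adjacent to its corners along that face. Each arc of height $k$ is owned by at most one run, since $k$–corners occur on only one of its two sides.

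A $k$–run is a *peak* if it is not the whole face and both neighbouring corners are met at legs of index less than $k$.

Suppose that a peak has $r$ corners. Among the arcs between its corners, let $a$ be ties of height $k+1$, let $b$ be ties of height $k$, and let $c$ join index $k$ to index $k+1$. Let $\ell$ of the two ends of the peak be legs of index $k$. Counting the legs of each index gives
$$2b+c+\ell\ =\ r\ =\ 2a+c+(2-\ell).$$
Hence *the peak owns $b+\ell=a+1$ arcs*. By the same count, a run which is a whole face owns $a$ arcs.

We now assign distinct arcs of $P$ to its $w$–discs and its ordinary faces.

*Discs.* Give each $w$–disc the arc at its leg $n$. Two discs compete for an arc only when it is a tie of height $n$. In that event we are in case (a), so $n-1$ is even and at least 2. Each such tie lies within exactly one $(n-1)$–run, on its $-$ side. On that side, $0$–corners are met only at legs of index 1. So the run is either a whole face or a peak. If it contains $a$ such ties, then it owns at least $a$ arcs. Give each tie to one of its two discs, and give an owned arc to the other. If the run is a peak, one owned arc is left over.

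*Ordinary faces without $0$–corners.* Let $k$ be the largest index of a corner of the face. All its corners have indices of the same parity. By (ii), $k\geq3$ and every $k$–run is a peak. Give the face an unused arc owned by one of these peaks.

*Ordinary faces with $0$–corners.* By (iii) there is a positive $0$–corner such that the next $0$–corner is negative. The stretch between them lies on the $-$ side, and it begins and ends at legs of index 1. If the stretch contains a corner, then a run of largest index in it is a peak of index at least 2. Give the face an unused arc owned by that peak. Otherwise the stretch is a single arc of height 1, and we give the face that arc. An arc of height 1 is never given to anything except the face on its $-$ side.

Let $P$ have $V$ vertices, $E$ edges and $F$ faces. Every vertex and face but one has received its own arc, so $E\ge V+F-1$. This contradicts $V-E+F=2$. ∎

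**Proposition 2.2** *Let $A$ and $B$ be torsion-free and let $w\in A*B$ be not conjugate into $A$. Suppose that $\varphi\colon A*B\to\mathbb Z$ satisfies $\varphi(w)=1$ and $\varphi(B)=0$. Then* (F) *and* (S) *hold.*

**Proof** Write $A=N\rtimes\langle z\rangle$, where $N=A\cap\ker\varphi$ and $\varphi(z)=1$. Put $B_i=z^{-i}Bz^i$. Then $\ker\varphi$ is the free product of $N$ and all the $B_i$. Put
$$\Gamma_{-1}=N,\qquad \Gamma_m=N*B_0*\dots*B_m\quad(m\geq0).$$
Some conjugate of $w$ has the form $zu$ with $u\in\Gamma_m$. Choose $m$ as small as possible. Then $m\ge0$, since $w$ is not conjugate into $A$.

*The case $m=0$.* Here $w$ is conjugate to a cyclically reduced word $x_1\cdots x_{n-1}x_0$ in $A*B$, with $n$ even. We have $x_0\in NzN$, and the other letters are non-trivial elements of $B$ and $N$ alternately. These letters have infinite order, so they are free relative to the trivial group. Elements of $A$ and $B$ are represented by loops without legs. So case (b) of the Zigzag Lemma gives a cancelling pair in any counterexample. Hence there is no minimal counterexample.

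*The case $m\ge1$.* We use Klyachko's trick. Regard $A*B$ as the HNN extension of $\Gamma_{m-1}$ in which $z$ conjugates $C=\Gamma_{m-2}$ to $C'=z^{-1}Cz$. Note that
$$\Gamma_{m-1}=C*B_{m-1}=C'*B_0 .$$
The group $\Gamma_m$ is generated by $\Gamma_{m-1}$ and $z^{-1}\Gamma_{m-1}z$. So $w$ is conjugate to a word
$$z\,x_1\,z^{-1}x_2\,z\,x_3\cdots z^{-1}x_{2q}\,z\,x_0,\qquad x_i\in\Gamma_{m-1}.$$
Choose $q$ as small as possible. By the choice of $m$ we have $q\geq1$.

Suppose that $x_k\in C'$ for some odd $k$, or that $x_k\in C$ for some even $k\ge2$. Then two occurrences of $z$ could be cancelled, giving a cyclic word of the same form with smaller $q$. So this does not happen. By Lemma 2.1, each of $x_1,\dots,x_{2q}$ is therefore free relative to the copy of the edge group on its side.

Thus case (a) of the Zigzag Lemma applies, with $n=2q+1$. Elements of $B$ and $N$ lie in the vertex group. Every other element of $A$ lies in $Nz^j$ for some $j\ne0$, and is represented by a loop which always crosses the edge space in the same direction. Again every counterexample has a cancelling pair. ∎

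## 3 The Reduction Theorem

In this section $A$ and $B$ are arbitrary groups. Let $\Gamma=A*B$ act on the right of a totally ordered set $\Omega$, preserving the order. Suppose that $w$ is not conjugate into a factor and fixes $\omega\in\Omega$. After conjugating, we may assume that $w=x_1\cdots x_n$ is cyclically reduced.

Take $X$ to be a $K(A,1)$ and a $K(B,1)$ joined by an edge. Its midpoint serves as both $X_C$ and the basepoint. The *level* of the leg following $x_i$ is the point
$$\omega_i=\omega\,x_1\cdots x_i\in\Omega .$$

Let $X_S$ be the cover of $X$ corresponding to the stabiliser $S$ of $\omega$. It is a graph of spaces whose edges correspond to the points of the orbit $\omega\Gamma$. The loop $\gamma$ lifts to a loop which crosses the edges $\omega_1,\dots,\omega_n$ in turn. These edges need not be distinct.

Let $Y\subset X_S$ be the union of these edges and the vertex spaces which they meet, and put $H=\pi_1(Y)$. Then $w\in H\le S$.

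**Reduction Theorem** *Suppose that*

(a) *$w$ satisfies* (S) *as an element of $H$;*

(b) *for each edge $\varepsilon$ of $Y$, the fundamental group of each component of $Y-\varepsilon$ embeds in $H/\langle\langle w\rangle\rangle$, where the normal closure is taken in $H$.*

*Then $w$ satisfies* (F) *and* (S) *in $A*B$.*

**Proof** Suppose not. Take a counterexample with the fewest $w$–discs, whose rim, if any, has no legs. Take $P$ as in the proof of Lemma 1.1, and draw it in the plane with the exceptional face outside.

Call an arc *flat* if its two legs have the same level. Direct every other arc from its higher leg to its lower leg.

*Step 1: faces.* The directed arcs on an ordinary face, if there are any, do not all point the same way round it.

For suppose that they do, and travel round the face in that direction. Crossing a corner labelled $x$ changes the level from $\eta$ to $\eta x$. A flat arc preserves the level and a directed arc lowers it. The action preserves the order. So if we start at level $\eta$, we return at a level strictly below $\eta g$, where $g$ is the product of the labels. But $g=1$, a contradiction.

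*Step 2: clusters.* A *cluster* is a component of the subgraph of $P$ consisting of all the $w$–discs and the flat arcs.

The lifts of $\gamma$ on the $w$–discs of a cluster agree along the flat arcs. So the cluster lifts to $Y$, and up to homotopy so does a thin regular neighbourhood of it. A boundary curve of this neighbourhood crosses an edge of $Y$ exactly where it meets a directed arc. The edge crossed is the level of the leg at which that arc is attached to the cluster.

The neighbourhood has one outer boundary curve, and possibly some inner ones. Call the cluster *solid* if no inner curve meets an arc. In that case each inner curve runs round an ordinary face, because $P$ is connected. Each inner curve is then null-homotopic in $X$, and hence in $Y$.

We claim that the outer curve $\beta$ of a solid cluster crosses every edge of $Y$. Filling in the inner curves gives a $w$–diagram in $Y$ with rim $\beta$. If $\beta$ misses an edge, then it is null-homotopic in $Y$ by (b). Capping it off gives a spherical diagram in $Y$. By (a) its value in $\mathbb Z[H/\langle\langle w\rangle\rangle]$ is zero, so its value in $\mathbb ZQ$ is zero too. Cutting the original diagram along $\beta$ then gives a counterexample with fewer $w$–discs. This proves the claim.

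In particular a solid cluster has a directed arc at a leg of the greatest level among the $\omega_i$, and this arc points out of the cluster. It also has a directed arc at a leg of the least level, which points in.

*Step 3: the count.* If all clusters are solid, collapse each of them, together with the faces it encloses, to a point.

Otherwise choose an inner curve which meets an arc and is innermost with this property. All clusters inside this curve are solid. Collapse these as before, and collapse the outside of the curve to one exceptional vertex.

In both cases we obtain a connected directed graph in $S^2$ with at least one edge. It has one exceptional face or one exceptional vertex, and its other faces come from ordinary faces of $P$. Let it have $V$ vertices, $E$ edges and $F$ faces, so that it has $2E$ corners.

Assign a corner to its vertex if one of its two edges points in and the other out. Otherwise assign it to its face. By Step 2, each non-exceptional vertex receives at least two corners. By Step 1, so does each non-exceptional face. Hence $2E\ge2(V+F-1)$, contradicting $V-E+F=2$. ∎

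## 4 Proof of the Main Theorem

From now on $A$ and $B$ are torsion-free and $w\in A*B$ is not conjugate into a factor. We apply the Reduction Theorem twice.

Each edge $\varepsilon$ of $Y$ gives a decomposition $H=H_1*H_2$ into torsion-free groups. If $\varepsilon$ separates, the factors are the groups of the two components of $Y-\varepsilon$. If not, then $H_1=\pi_1(Y-\varepsilon)$ and $H_2=\langle s\rangle$ is infinite cyclic. In the second case $s$ may be replaced by $sh$ for any $h\in H_1$.

The lift of $\gamma$ is cyclically reduced and crosses $\varepsilon$. So $w$ is not conjugate into the group of a component of $Y-\varepsilon$. If $w$ is unimodular in $H$ and conjugate into $\langle s\rangle$, then it is conjugate to $s^{\pm1}$. In that case hypothesis (a) of the Reduction Theorem is clear, and so is hypothesis (b) for $\varepsilon$. We therefore have:

(†) *Suppose that $w$ is unimodular in $H$. To apply the Reduction Theorem, it suffices to choose one decomposition $H=H_1*H_2$ for each edge, and to prove* (F) *and* (S) *for those in which $w$ is not conjugate into a factor.*

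**Lemma 4.1** *In the setting of section 3, suppose that the lift of $\gamma$ has algebraic intersection number $\pm1$ with some edge $\varepsilon_0$ of $Y$. Then $w$ is order-unimodular and satisfies* (F) *and* (S).

**Proof** Intersection with $\varepsilon_0$, suitably oriented, gives $\varphi\colon S\to\mathbb Z$ with $\varphi(w)=1$.

Let $\varepsilon$ be an edge of $Y$. If it separates, then $\varphi$ vanishes on the factor whose component does not contain $\varepsilon_0$. If it does not separate, then $\varphi(H_1)$ is $\mathbb Z$ or $0$, according as $\varepsilon_0$ does or does not lie on a circuit in the underlying graph of $Y-\varepsilon$. In the first case choose $s$ with $\varphi(s)=0$.

Thus $\varphi$ always vanishes on one of the two factors. Apply Proposition 2.2 and (†). ∎

We use the following theorem of Chen and Lodha.

**Stacking Theorem** [4, Theorem F] *Let $\bar A$ and $\bar B$ be countable right-orderable groups. Let $v\in\bar A*\bar B$ be cyclically reduced, of length at least 2, and not a proper power. Then $\bar A*\bar B$ has an order-preserving action on $\mathbb R$ with a point which is fixed by $v$ and whose images under the non-empty prefixes of $v$ are distinct.*

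**Proposition 4.2** *Let $\bar A$ and $\bar B$ be countable right-orderable quotients of $A$ and $B$. Suppose that the image $\bar w\in\bar A*\bar B$ is neither a proper power nor conjugate into a factor. Then $w$ is order-unimodular and satisfies* (F) *and* (S).

**Proof** Apply the Stacking Theorem to a cyclically reduced conjugate $v$ of $\bar w$, and let $A*B$ act through $\bar A*\bar B$. Let $\omega$ be the corresponding fixed point of $w$.

The cover $X_S$ maps to the corresponding cover for $\bar A*\bar B$, bijectively on edges. The lift of $\gamma$ goes to a loop freely homotopic to the lift of $v$. The latter crosses each of its edges exactly once, so Lemma 4.1 applies. ∎

**Proposition 4.3** *If $w$ is unimodular in $A*B$, then it satisfies* (F) *and* (S).

**Proof** Let $\varphi(w)=1$, and put $\bar A=\varphi(A)$ and $\bar B=\varphi(B)$. The map $\varphi$ factors through $\bar A*\bar B$, so $\bar w$ is not a proper power. If $\bar w$ is not conjugate into a factor, apply Proposition 4.2.

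Otherwise suppose that $\bar w$ is conjugate into $\bar A$, say. The homomorphism which agrees with $\varphi$ on $A$ and kills $B$ then still takes $w$ to $1$. Apply Proposition 2.2. ∎

**Proof of the Free Product Theorem** Form $Y$ and $H$ from the given action. Since $H\le S$, the element $w$ is unimodular in $H$. Now apply Proposition 4.3 and (†). ∎

**Proposition 4.4** *If* (F) *and* (S) *hold, then $X\cup_\gamma e^2$ is aspherical and $Q$ is torsion-free.*

**Proof** By (F), the components of the preimages of $K(A,1)$ and $K(B,1)$ in the universal cover of $X\cup_\gamma e^2$ are contractible. Collapse each to a point. The result is a simply connected 2–complex $Z$ of the same homotopy type.

Every class in $H_2(Z)$ is represented by a spherical diagram, by the Hurewicz theorem and transversality. Its cellular cycle is the value of that diagram. So $H_2(Z)=0$ by (S), and $Z$ is contractible.

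The stabilisers in $Q$ of the cells of $Z$ are trivial or conjugate to $A$ or $B$. A subgroup of prime order would therefore act freely on a contractible 2–complex, which is impossible. ∎

**Proof of the Main Theorem** First note that an order-unimodular element is not a proper power. Indeed, if $w=u^k$ fixes a point of an ordered set then so does $u$, and then $k$ divides $1$.

So if $w$ is conjugate into $\langle t\rangle$, it is conjugate to $t^{\pm1}$ and $L\simeq K$. Otherwise the Free Product Theorem applies to $G*\langle t\rangle$. Thus $G$ embeds in $Q=\pi_1(L)$, and $Q$ is torsion-free by Proposition 4.4.

Let $\widetilde L$ be the universal cover of $L$ and let $\widehat K^+$ be the preimage of $K\cup e^1$. There is an exact sequence of $\mathbb ZQ$–modules
$$0\longrightarrow H_2(\widehat K^+)\longrightarrow H_2(\widetilde L)\longrightarrow H_2(\widetilde L,\widehat K^+)\cong\mathbb ZQ .$$
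Represent an element of $H_2(\widetilde L)\cong\pi_2(L)$ by a sphere transverse to $e^2$. Mapping $K$ to a $K(G,1)$ turns it into a spherical diagram, whose value is the image of the element in $\mathbb ZQ$. By (S) the last map is zero.

We finish as in [8, section 3]. By (F), $\widehat K^+$ consists of copies of the universal cover $\widetilde K$ joined by 1–cells. The group $Q$ permutes these copies transitively with stabiliser $G$. Hence
$$\pi_2(L)\cong H_2(\widehat K^+)\cong\mathbb ZQ\otimes_{\mathbb ZG}H_2(\widetilde K)\cong \mathbb ZQ\otimes_{\mathbb ZG}\pi_2(K).$$
∎

## 5 Examples

Actions and homomorphisms pull back. So an element is order-unimodular whenever one of its homomorphic images is.

**Proof of the Criterion** In case (1), extend $\psi$ by $\psi(t)=0$. Some integer combination of $\psi$ and the exponent sum takes $w$ to $1$.

In case (2), if the image of $w$ is conjugate into $\langle t\rangle$, then the exponent sum is $\pm1$. Otherwise apply Proposition 4.2 to $O*\langle t\rangle$.

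In case (3), let $M_0$ be the nilpotent quotient and let $\bar w$ be the image of $w$. Suppose that $\bar w\in M_i\le M_0$ and that $\langle\bar w\rangle$ has infinite index in $M_i$. Since $M_i$ is finitely generated and nilpotent, $\langle \bar w\rangle[M_i,M_i]$ also has infinite index. So some surjection $M_i\to\mathbb Z$ kills $\bar w$. Call its kernel $M_{i+1}$.

The Hirsch length drops at each step, so we reach a group $M_r$ in which $\langle\bar w\rangle$ has finite index. Being torsion-free, $M_r$ is cyclic. It equals $\langle \bar w\rangle$ because $\bar w$ is not a proper power. The orders on the groups $M_i/M_{i+1}\cong\mathbb Z$ now give an $M_0$–invariant lexicographic order on the cosets of $\langle\bar w\rangle$. The trivial coset has stabiliser $\langle\bar w\rangle$, in which $\bar w$ is unimodular. ∎

**Proof of the Corollary** Put $A=G\rtimes_\alpha\langle z\rangle$ and consider $wz^{-1}\in A*\langle t\rangle$. Write $w=g_0t^{\pm1}\cdots t^{\pm1}g_n$ in reduced form, with $n\geq 1$. Since $g_nz^{-1}g_0\ne1$, the cyclic word $wz^{-1}$ is reduced, and so it is not conjugate into $A$.

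The homomorphism which kills $G$ and $t$ and sends $z$ to $-1$ takes $wz^{-1}$ to $1$. By the Main Theorem, $A$ embeds in the torsion-free group $\langle A,t\mid w=z\rangle$. Let $\tau$ be the image of $t$. ∎

The next three examples concern the shapes which are left open in [8]. In each, $G$ is any torsion-free group and $\psi$ is a homomorphism from $G$ to a countable right-orderable group.

**First Example** Let $w=tg_1tg_2\cdots tg_n$. The Main Theorem applies whenever the cyclic sequence $\psi(g_1),\dots,\psi(g_n)$ is not periodic. If the sequence $g_1,\dots,g_n$ is itself periodic, then $w$ is a proper power and $\pi_2(L)$ has extra elements [8, section 4].

**Second Example** Let $w=\prod_{i=1}^n a_it^{-1}b_it$ with all $a_i,b_i\neq1$. For arbitrary torsion-free $G$, the embedding is proved in [6] for $n\le4$.

The Main Theorem applies for every $n$ if all the $\psi(a_i)$ and $\psi(b_i)$ are non-trivial and the cyclic sequence of pairs $(\psi(a_i),\psi(b_i))$ is not periodic. It also applies if $\psi$ takes values in $\mathbb Z$ and $\sum_i\psi(a_ib_i)=\pm1$. In this case all but one of the coefficients may lie in the kernel of $\psi$.

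**Third Example** The shape $t(tt^{-1})t(tt^{-1})^2$ is singled out in [8] as neither amenable nor periodic. Its exponent sum is 2. So the Main Theorem applies whenever some homomorphism $G\to\mathbb Z$ has odd sum on the coefficients.

**Limits of the method** Torsion-freeness cannot be dropped, since the first counterexample in [8, section 4] has exponent sum one. Nor can the order be dropped. Every element $w$ of infinite order, even a proper power, is unimodular in the stabiliser $\langle w\rangle$ of a point in an unordered $\Gamma$–set.

Suppose that $G$ has no non-trivial right-orderable quotient. Then $G$ acts trivially on every ordered set and has no non-zero map to $\mathbb Z$. In this case $w$ is order-unimodular only if its exponent sum is $\pm1$. The method says nothing new when the coefficients of $w$ generate such a group.

## 6 Further results

The hypothesis need only be checked on the subgroups generated by the letters of $w$. So the results also apply to groups, such as simple groups, which have no useful quotients of their own.

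**Proposition 6.1** *Let $A_0\le A$ and $B_0\le B$, where $A$ and $B$ are torsion-free. Suppose that $w$ is order-unimodular in $A_0*B_0$ and is not conjugate into a factor. Then $w$ satisfies* (F) *and* (S) *in $A*B$.*

**Proof** By the Free Product Theorem and Proposition 4.4, the complex $X\cup_\gamma e^2$ for $A_0*B_0$ is aspherical, and its subcomplexes $K(A_0,1)$ and $K(B_0,1)$ are $\pi_1$–injective. The complex for $A*B$ is obtained by gluing a $K(A,1)$ and a $K(B,1)$ along these subcomplexes. It is a tree of aspherical spaces with injective edge maps. So it is aspherical, and $A$ and $B$ embed in its fundamental group. ∎

The deduction of the Main Theorem used only (F) and (S), so it holds under this weaker hypothesis. In particular countability is not needed in part (2) of the Criterion in order to reach the conclusion of the Main Theorem.

Order-unimodularity depends only on the pair $(\Gamma,w)$. Condition (F) can therefore be applied to every free decomposition of $\Gamma$, which gives an analogue of Magnus's Freiheitssatz.

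**Proposition 6.2** *Let $\Gamma$ be torsion-free and let $w\in\Gamma$ be order-unimodular. Then $\langle\langle w\rangle\rangle$ meets trivially every free factor of $\Gamma$ which contains no conjugate of $w$.*

**Proof** Let $\Gamma=A*B$, with $w$ not conjugate into $A$. If $w$ is conjugate into $B$, use the retraction onto $A$. Otherwise use (F). ∎

For example, in the Main Theorem $t$ has infinite order in $\pi_1(L)$ unless $w$ is conjugate to $t^{\pm1}$.

Finally, the proof of the Main Theorem is unchanged if several 1–cells are added. The group $\langle t\rangle$ is replaced by a free group $F$, and we assume that $w$ is not conjugate into $G$ or $F$. In particular the theorem applies if the image of $w$ in $F$ is neither trivial nor a proper power, the case whose fundamental group is studied in [13, 14]. To see this, retract $F$ onto the subgroup generated by the basis elements occurring in the cyclically reduced image. If there is only one of them, the image is unimodular. Otherwise it is order-unimodular by Proposition 4.2.

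## References

[1] L Bartholdi, Ionin, Kuzminskiy, R Mikhailov, *On the Whitehead asphericity conjecture*, arXiv:2612.22493

[2] S D Brodskii, *Equations over groups and groups with one defining relation*, Siberian Math. J. 25 (1984) 235–251

[3] L Chen, *The Kervaire conjecture and the minimal complexity of surfaces*, preprint (2023)

[4] L Chen, Y Lodha, *The Wiegold problem and free products of left-orderable groups*, preprint (2025)

[5] A J Duncan, J Howie, *The genus problem for one-relator products of locally indicable groups*, Math. Z. 208 (1991) 225–237

[6] M Edjvet, J Howie, *On singular equations over torsion-free groups*, arXiv:2001.07634

[7] R Fenn, C Rourke, *Klyachko's methods and the solution of equations over torsion-free groups*, Enseign. Math. 42 (1996) 49–74

[8] M Forester, C Rourke, *Diagrams and the second homotopy group*, arXiv:math/0306088

[9] A González, T Mittal, A Wood, *One-relator products of left-orderable groups*, arXiv:2611.33084

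[10] J Howie, *On pairs of 2–complexes and systems of equations over groups*, J. Reine Angew. Math. 324 (1981) 165–174

[11] J Howie, *Cohomology of one-relator products of locally indicable groups*, J. London Math. Soc. 30 (1984) 419–430

[12] A A Klyachko, *A funny property of sphere and equations over groups*, Comm. Algebra 21 (1993) 2555–2575

[13] A A Klyachko, *How to generalize known results on equations over groups*, arXiv:math/0406382

[14] A A Klyachko, *The structure of one-relator relative presentations and their centres*, J. Group Theory 12 (2009) 923–947

[15] F Levin, *Solutions of equations over groups*, Bull. Amer. Math. Soc. 68 (1962) 603–604

[16] L Louder, H Wilton, *Stackings and the W-cycles conjecture*, Canad. Math. Bull. 60 (2017) 604–612

[17] OpenAI, *Nonsingular systems of equations over arbitrary groups*, preprint (October 2026), github.com/openai/math
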